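\documentclass[onecolumn,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ar}{\alpha_\mathrm{r}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Resolution of nearly identical patterns at extensive load in a solvable model of deep learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep network that removes noise from its inputs risks merging those that are similar.
For a layered Hebbian network trained on pairs of patterns with overlap $\rho$, Baroffio, Rotondo, and Gherardi found from a mean-field recursion that the two patterns can be told apart only below a critical load, which vanishes as $\rho\to1$.
We show that one additional local term in the learning rule reverses this trend.
For a one-parameter family of rules containing Hebb's, we prove the recursion, uniformly in $\rho$ and for a number of layers exponential in the Hamming distance between the two patterns.
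The recursion preserves a partial order, which yields an exact formula for the resolution capacity.
With Hebb's rule the transition is always discontinuous, and the capacity vanishes as $\alpha_0(1-\rho)^2/4$, where $\alpha_0\approx0.269$.
Optimized over the family, the capacity instead increases strictly with $\rho$, to a limit between $0.18$ and $0.19$.
At extensive load, a network with $L$ layers can then resolve patterns that differ in only $O(\log L)$ bits, however wide it is.
No layer-wise rule that treats the two patterns symmetrically improves on this order.
\end{abstract}

\maketitle

\section{Introduction}

Real data sets contain items that look almost the same and must nonetheless be kept distinct.
Theories built on independent random patterns cannot describe this situation, since any two such patterns are nearly orthogonal.
Ensembles in which the data come in correlated groups fill the gap, and they have been analyzed in detail for the perceptron \cite{Lopez,Chung,Borra}.
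In a deep network they pose a further question.
Each layer is expected to contract the neighborhood of a stored pattern, and the same contraction may erase the difference between two neighbors.

The layered network of Domany, Meir, and Kinzel (DMK) is a natural place to study this conflict \cite{DMK,MD,DKM,Kadmon}.
Its internal representations are prescribed and its weights are given by Hebb's rule.
For independent patterns, retrieval is possible up to $\alpha_0\approx0.269$ patterns per unit.
Probabilistic derivations of the dynamics of such networks, over a fixed number of steps, were developed in Refs.~\cite{PZ,Bolle}.

Baroffio, Rotondo, and Gherardi (BRG) trained the DMK network on pairs of patterns with overlap $\rho$ \cite{BRG}.
They obtained closed recurrence equations by assuming that the crosstalk is Gaussian and that the overlaps with the other pairs stay small.
Solving the equations numerically, they found a discontinuous resolution transition at a load $\ar(\rho)$, above which the network forgets which pattern of a pair it was shown.
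This load falls from $0.134$ at $\rho=0$ to zero at $\rho=1$.
Correlated groups have also been studied in recurrent Hebbian networks \cite{Toya,Stojnic}.
The closest recent work is the dynamical mean-field theory of Callegaris and Kabashima \cite{CK}, which holds at fixed time and fixed correlation.
There too, retrieval of individual patterns fails at strong correlation, even with nonmonotonic units.

Changing the learning rule is an old remedy for correlations.
The pseudo-inverse \cite{DKM,Kadmon} removes them, but it makes each weight depend on the patterns at all units.
The rules designed for hierarchical memories \cite{PV,CKH} are local, and rescale the differences between related patterns.
We borrow this second idea, and leave the rescaling factor free.

In this paper we solve the resulting model rigorously.
We prove the recurrence equations without the two assumptions of BRG, and we locate the resolution transition exactly for every rule in the family.
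The best capacity grows with $\rho$, and it exceeds the one obtained by simply decorrelating the pairs.
Our error bounds depend on the width and on $\rho$ only through the Hamming distance within a pair.
They therefore reach a regime that a theory at fixed $\rho$ does not see, in which the two patterns differ in a vanishing fraction of their bits.

\section{Layered network with correlated pairs and a family of local rules}

\subsection{Formulation of the model}

Each layer $l=0,1,2,\ldots$ has $N$ units $S_i^l=\pm1$, and
\begin{equation}
S_i^{l+1}=\sgn\Big(\sum_j W_{ij}^lS_j^l\Big).
\end{equation}
A vanishing argument is settled by an independent fair coin.
Each layer carries $P=\lceil\alpha N\rceil$ pairs of patterns $\{\xi^l_\mu,\bar\xi^l_\mu\}$, where $\alpha>0$ is the load.
Independently for all $l,i,\mu$, we draw a uniform bit $\xi^l_{i\mu}$ and then set $\bar\xi^l_{i\mu}=\pm\xi^l_{i\mu}$ with probabilities
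\begin{equation}
p_\pm=\frac{1\pm\rho}{2},\qquad 0\le\rho<1 .
\end{equation}
This is the disorder of Ref.~\cite{BRG}, except that $\rho$ may depend on $N$.
The mean Hamming distance between the two partners of a pair is
\begin{equation}
d=Np_- .
\end{equation}
The input $S^0$ may depend in any way on the first pair of layer $0$.
Together with that pair, it is independent of all other patterns.

We omit the index $l$ when possible, and mark layer $l+1$ by a prime.
The weights are
\begin{equation}\label{eq:rule}
W_{ij}=\frac1N\sum_{\mu}\Big[\xi'_{i\mu}\xi_{j\mu}+\bar\xi'_{i\mu}\bar\xi_{j\mu}
-\kappa\big(\xi'_{i\mu}\bar\xi_{j\mu}+\bar\xi'_{i\mu}\xi_{j\mu}\big)\Big],
\qquad -1<\kappa<1 .
\end{equation}
The choice $\kappa=0$ is Hebb's rule, used by BRG.
For every $\kappa$ the rule is local and additive: a pair changes $W_{ij}$ by an amount that depends only on its bits at units $i$ and $j$.

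\subsection{Choice of order parameters}

Let $\zeta_{i\mu\pm}=(\xi_{i\mu}\pm\bar\xi_{i\mu})/2$.
We call the index $\sigma=\pm$ the channel.
Exactly one of $\zeta_{i\mu+},\zeta_{i\mu-}$ is nonzero, and it belongs to channel $\sigma$ with probability $p_\sigma$.
Define
\begin{equation}\label{eq:op}
v_{\mu\sigma}=\frac{1}{Np_\sigma}\sum_i\zeta_{i\mu\sigma}S_i,\qquad
a_\sigma=v_{1\sigma},\qquad
U_\sigma=p_\sigma\sum_{\mu>1}v_{\mu\sigma}^2 .
\end{equation}
The order parameters are $\bm Q=(a_+,a_-,U_+,U_-)$.
Here $a_+$ measures the overlap with $\xi_1$ on the units where the partners agree, and $a_-$ measures it on the units where they differ.
The ordinary overlaps with $\xi_1$ and $\bar\xi_1$ are $m=p_+a_++p_-a_-$ and $\bar m=p_+a_+-p_-a_-$.
We say that the network resolves $\xi_1$ if both $a_+$ and $a_-$ stay bounded below by a positive constant.

Up to a positive factor, the field on unit $i$ of the next layer is
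\begin{equation}\label{eq:field}
h_i=\sum_{\mu,\sigma}w_\sigma v_{\mu\sigma}\zeta'_{i\mu\sigma},\qquad w_\pm\propto p_\pm(1\mp\kappa).
\end{equation}
The rule thus enters only through the ratio
\begin{equation}
\beta=\frac{w_-}{w_+}=\frac{(1-\rho)(1+\kappa)}{(1+\rho)(1-\kappa)}\in(0,\infty).
\end{equation}

\subsection{Recurrence equations at exponential depth}

Given $\bm Q$, set
\begin{equation}\label{eq:aux}
\Delta=\sum_\sigma w_\sigma^2U_\sigma,\qquad
x_\sigma=\frac{w_\sigma a_\sigma}{\sqrt{2\Delta}},\qquad
\lambda_\sigma=\frac{w_\sigma^2U_\sigma}{\Delta},\qquad
\gamma(\bm x)=\frac2\pi\Big(\sum_\sigma p_\sigma e^{-x_\sigma^2}\Big)^2 ,
\end{equation}
where $\bm x=(x_+,x_-)$. Let $F$ be the map $\bm Q\mapsto\bm Q'$ given by
\begin{equation}\label{eq:F}
a'_\sigma=\erf x_\sigma,\qquad U'_\sigma=\alpha+\gamma(\bm x)\,\lambda_\sigma .
\end{equation}

\begin{theorem}\label{th:rec}
For all $\alpha,\epsilon>0$ there are $c,d_0>0$, depending on nothing else, with the following property.
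For any $N,\rho,\kappa$ such that $d\ge d_0$, with probability at least $1-e^{-cd}$, one has $|a^0_\sigma|\le2$, $|U^0_\sigma-\alpha|\le\epsilon$, and
\begin{equation}\label{eq:pseudo}
\big\|\bm Q^{l+1}-F(\bm Q^l)\big\|_\infty\le\epsilon\qquad\text{for all } 0\le l\le e^{cd}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rec}, and its mechanism is the following.
The crosstalk is nearly Gaussian as long as it is spread over many pairs.
A layer multiplies the existing crosstalk in each channel by a common factor, and adds a fresh, evenly spread contribution of variance $\alpha$.
The share of the total held by any few pairs therefore shrinks.
We show that this contraction is stronger than the error of the Gaussian approximation, so that the approximation does not deteriorate with depth.

\subsection{Special cases}

For Hebb's rule take $w_\pm=1\pm\rho$. Then $x_\pm=(m\pm\bar m)/\sqrt{2\Delta}$.
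The two variances used by BRG are $\Delta_\mathrm{d}=2(p_+U_++p_-U_-)$ and $\Delta_\mathrm{c}=2\rho(p_+U_+-p_-U_-)$, and Eq.~(\ref{eq:F}) turns into their four recurrence equations.
Theorem~\ref{th:rec} proves those equations.

The choice $\kappa=\rho$ gives $\beta=1$.
It inverts the correlation matrix of a pair, in the spirit of Refs.~\cite{PV,CKH}, and we call it the decorrelating rule.
When $a_+=a_-$, the parameter $\rho$ drops out of Eq.~(\ref{eq:F}), which becomes the DMK recursion at load $2\alpha$.

\subsection{Monotonicity}\label{sec:mono}

Here and in the proof of Theorem~\ref{th:cap} we take $w_+=1$ and $w_-=\beta\le1$.
The case $\beta>1$ follows by exchanging the channels, because these arguments never use $p_+\ge p_-$.

The map $F$ depends on $\bm Q$ only through $z=(x_+,x_-,\lambda)$, where $\lambda=\lambda_+$. It induces a map $z'=Tz$:
\begin{equation}\label{eq:T}
x'_\sigma=\frac{w_\sigma\erf x_\sigma}{\sqrt{2\Delta'}},\qquad
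\lambda'=\frac{\alpha+\gamma\lambda}{\Delta'},\qquad
\Delta'=\alpha+\gamma\lambda+\beta^2\big[\alpha+\gamma(1-\lambda)\big].
\end{equation}
Write $z\succeq\tilde z$ if $x_\pm\ge\tilde x_\pm$ and $\lambda\le\tilde\lambda$, and let $\mathcal K=\{z: x_\pm\ge0,\ 1/2\le\lambda\le1\}$. Then
\begin{equation}\label{eq:mono}
\tilde z\in\mathcal K\ \text{ and }\ z\succeq\tilde z\qquad\Longrightarrow\qquad Tz\succeq T\tilde z .
\end{equation}
Indeed, $\gamma\le\tilde\gamma$, and $\Delta'$ is nondecreasing in both $\gamma$ and $\lambda$. Hence $x'_\sigma\ge\tilde x'_\sigma$. Moreover,
\begin{equation}\label{eq:odds}
\frac{\lambda'}{1-\lambda'}=\frac1{\beta^2}\,\frac{\alpha+\gamma\lambda}{\alpha+\gamma(1-\lambda)}
\end{equation}
is nondecreasing in $\lambda$, and also in $\gamma$ when $\lambda\ge1/2$.
Raising first $\lambda$ to $\tilde\lambda$ and then $\gamma$ to $\tilde\gamma$ gives $\lambda'\le\tilde\lambda'$.
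Equation~(\ref{eq:odds}) also shows that $\lambda'\ge1/(1+\beta^2)$ on $\mathcal K$, so $T$ maps $\mathcal K$ into itself.

\section{Results}

\subsection{Exact location of the resolution transition}

The function
\begin{equation}\label{eq:E}
E(x)=\frac{\erf^2x}{2x^2}=\frac2\pi\Big(\int_0^1e^{-x^2u^2}du\Big)^2
\end{equation}
decreases strictly from $2/\pi$ to $0$ on $[0,\infty)$. Define
\begin{equation}\label{eq:A}
\mathcal A(\bm x)=\left[\frac1{E(x_+)-\gamma(\bm x)}+\frac1{E(x_-)-\gamma(\bm x)}\right]^{-1}
\end{equation}
when both denominators are positive, and $\mathcal A=0$ otherwise.
This function is continuous in $(\bm x,\rho)$ and is at most $\min_\sigma E(x_\sigma)$.
We claim that the resolution capacity is
\begin{equation}\label{eq:ar}
\ar(\rho,\beta)=\sup_{\bm x\in\Gamma_\beta}\mathcal A(\bm x),\qquad
\Gamma_\beta=\big\{\bm x\in(0,\infty)^2:\ E(x_+)=\beta^2E(x_-)\big\}.
\end{equation}

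\begin{theorem}\label{th:cap}
Fix $\alpha$ and $\beta$. Consider a sequence of networks and inputs with $d\to\infty$ and with structure parameters converging to $\rho\in[0,1]$.
Each statement below holds with probability at least $1-e^{-cd}$, for some $c>0$ and all large $d$.

(i) Let $\hat{\bm x}\in\Gamma_\beta$ satisfy $\mathcal A(\hat{\bm x})>\alpha$; such a point exists whenever $\alpha<\ar(\rho,\beta)$.
If $a^0_\sigma\ge\erf\hat x_\sigma$ in both channels, then $a^l_\sigma\ge\erf\hat x_\sigma$ in both channels for all $l\le e^{cd}$.

(ii) Let $\alpha>\ar(\rho,\beta)$ and $\theta>0$.
Then $\min_\sigma|a^l_\sigma|\le\theta$ for all $l_0\le l\le e^{cd}$, where $l_0$ does not depend on $N$ or on the input.
If $\beta\le1$, this bound holds for $|a^l_-|$.
\end{theorem}

The value $\rho=1$ is allowed, and describes the regime $1\ll d\ll N$.
For the input $S^0=\xi^0_1$, both $a^0_\sigma$ concentrate at $1$, so the hypothesis of (i) fails only with probability exponentially small in $d$.

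To prove the theorem, note that $\bm Q^l$ stays in a compact set on which $z$ and $F$ are smooth in $\bm Q$ and $\rho$.
By Theorem~\ref{th:rec}, we may therefore assume that $z^{l+1}$ is within $\epsilon$ of $Tz^l$, and $a^{l+1}_\sigma$ is within $\epsilon$ of $\erf x^l_\sigma$, for all $l\le e^{cd}$.
Here $T$ is evaluated at the limiting $\rho$, and $\epsilon$ is as small as we wish.

\emph{Proof of (i).}
Put $\gamma=\gamma(\hat{\bm x})$ and $\hat\Delta=E(\hat x_+)>\gamma$. The function
\[
\Delta\mapsto\frac1{\Delta-\gamma}+\frac{\beta^2}{\Delta-\beta^2\gamma}
\]
decreases from $+\infty$ on $(\gamma,\infty)$, and equals $1/\mathcal A(\hat{\bm x})$ at $\hat\Delta$.
It thus equals $1/\alpha$ at some $\Delta_*\in(\gamma,\hat\Delta)$. Set
\[
\lambda_*=\frac{\alpha}{\Delta_*-\gamma},\qquad\text{so that}\qquad
1-\lambda_*=\frac{\alpha\beta^2}{\Delta_*-\beta^2\gamma},\qquad \frac12\le\lambda_*<1 .
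\]
At the point $(\hat{\bm x},\lambda_*)$, Eq.~(\ref{eq:T}) gives
\[
\Delta'=\Delta_*,\qquad \lambda'=\lambda_*,\qquad
x'_\sigma=\hat x_\sigma\sqrt{\hat\Delta/\Delta_*}>\hat x_\sigma,\qquad
\frac{\partial\lambda'}{\partial\lambda}\le\frac{\gamma}{\Delta_*}<1 .
\]
Hence, for $\hat\lambda$ slightly above $\lambda_*$, the point $\hat z=(\hat{\bm x},\hat\lambda)$ satisfies $T\hat z\succeq\hat z$ with strict inequality in all three components.
By Eq.~(\ref{eq:mono}), for small $\epsilon_0>0$ the set
\[
\mathcal D=\{z:\ x_\pm\ge\hat x_\pm+\epsilon_0,\ \lambda\le\hat\lambda\}
\]
contains every point within $\epsilon_0$ of $T\mathcal D$.

At the input, up to errors $O(\epsilon)$, we have $\Delta^0=\alpha(1+\beta^2)\le\Delta_*<\hat\Delta$ and $\lambda^0=1/(1+\beta^2)\le\lambda_*<\hat\lambda$.
The hypothesis gives $x^0_\sigma\ge\hat x_\sigma(\hat\Delta/\Delta^0)^{1/2}$.
Choosing first $\epsilon_0$ and then $\epsilon$ small, we get $z^0\in\mathcal D$, and by induction $z^l\in\mathcal D$.
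Finally, $a^{l+1}_\sigma\ge\erf(\hat x_\sigma+\epsilon_0)-\epsilon\ge\erf\hat x_\sigma$.

\emph{Proof of (ii).}
Let $z^\mathrm{top}\in\mathcal K$ have $x_\sigma=w_\sigma/\sqrt{2\alpha(1+\beta^2)}$ and $\lambda=1/(1+\beta^2)$.
By Eqs.~(\ref{eq:T}) and (\ref{eq:odds}), $Tz\preceq z^\mathrm{top}$ for every $z\in\mathcal K$.
The orbit $T^nz^\mathrm{top}$ therefore decreases to a fixed point, and $T^{n+1}z\preceq T^nz^\mathrm{top}$ for every $z\in\mathcal K$.
Along this orbit $x_+\ge x_-$.
If the limit had $x_->0$, the fixed-point equations would read
\[
\Delta'=E(x_+)=\beta^2E(x_-),\qquad
\lambda\,[E(x_+)-\gamma]=\alpha=(1-\lambda)\,[E(x_-)-\gamma].
\]
They imply $\bm x\in\Gamma_\beta$ and $\mathcal A(\bm x)=\alpha$, which contradicts $\alpha>\ar$.
So there is $n$ such that $T^nz$ has $x_-\le\theta/4$ for all $z\in\mathcal K$.

It remains to transfer this bound to the network.
Since $T$ commutes with the sign change of either $x_\sigma$, we may replace $x^l_\sigma$ by $|x_\sigma^l|$.
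Equation~(\ref{eq:T}) also gives
\[
\tfrac12-\lambda'\le\frac{\gamma}{2\alpha+\gamma}\big(\tfrac12-\lambda\big),
\]
and $\gamma\le2/\pi$, so $\lambda^l\ge1/2-O(\epsilon)$ uniformly in $l$.
After replacing $\lambda^l$ by $\max(\lambda^l,1/2)$, the sequence lies in a compact subset of $\mathcal K$ and follows $T$ with errors $O(\epsilon)$.
By uniform continuity, for small $\epsilon$, each $z^l$ with $l\ge n$ is within $\theta/4$ of $T^nz^{l-n}$.
Then $|a_-^{l+1}|\le\erf(\theta/2)+\epsilon\le\theta$, which completes the proof.

For $\beta=1$ the curve $\Gamma_\beta$ is the diagonal, and Eq.~(\ref{eq:ar}) gives
\begin{equation}\label{eq:white}
\ar(\rho,1)=\frac{\alpha_0}2\quad\text{for all }\rho,\qquad
\alpha_0=\max_{x\ge0}D(x),\qquad D(x)=E(x)-\frac2\pi e^{-2x^2}.
\end{equation}
The constant $\alpha_0\approx0.269$ is the DMK capacity \cite{MD}.
We denote by $x_0$ a maximizer of $D$. It is positive, because $D(0)=0$.

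\subsection{Collapse of resolution under Hebb's rule}

\begin{theorem}\label{th:hebb}
Let $\beta=p_-/p_+$. For every $\rho\in[0,1)$ the supremum in Eq.~(\ref{eq:ar}) is attained at a point with $x_->0$. As $\rho\to1$,
\begin{equation}\label{eq:hebb}
\ar=\frac{\alpha_0}{4}(1-\rho)^2+O\big((1-\rho)^3\big).
\end{equation}
\end{theorem}

The first statement is proved in Appendix~\ref{app:jump}.
Combined with Theorem~\ref{th:cap}, it gives one positive lower bound on $a_-$ that is valid at all loads below $\ar$, while $a_-$ decays to zero above $\ar$.
The transition is therefore discontinuous at every $\rho$, as BRG observed numerically.

To obtain Eq.~(\ref{eq:hebb}), observe that on $\Gamma_\beta$ one has $\erf(x_+)/x_+\le2\beta/\sqrt\pi$.
For small $\beta$ this forces $x_+\ge1/(2\beta)$, so $e^{-x_+^2}=O(p_-^2)$. Uniformly on $\Gamma_\beta$,
\[
E(x_+)-\gamma=\frac{p_-^2}{p_+^2}E(x_-)-\frac2\pi\Big[p_-e^{-x_-^2}+O(p_-^2)\Big]^2=p_-^2\big[D(x_-)+O(p_-)\big].
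\]
This quantity bounds $\mathcal A$ from above wherever $\mathcal A>0$, so $\ar\le p_-^2[\alpha_0+O(p_-)]$.
At $x_-=x_0$ the second denominator in Eq.~(\ref{eq:A}) tends to $E(x_0)>0$, and thus $\mathcal A=p_-^2[\alpha_0+O(p_-)]$ there.
This proves Eq.~(\ref{eq:hebb}).

At a fixed load, Hebb's rule thus needs the partners to differ in a finite fraction of their bits.
If $1\ll d\ll N$, then $\beta\to0$, and Theorem~\ref{th:rec} shows that $a_-$ is lost in the first layer.

\subsection{The optimal capacity increases with the correlation}

Let $\alpha_\mathrm{opt}(\rho)=\sup_\beta\ar(\rho,\beta)$ be the best capacity in the family (\ref{eq:rule}).

\begin{theorem}\label{th:opt}
One has $\alpha_\mathrm{opt}(\rho)=\max_{x_\pm\ge0}\mathcal A(\bm x)$.
This function is continuous and strictly increasing on $[0,1]$, and it exceeds $\alpha_0/2$ for every $\rho>0$. Its value at $\rho=1$ is
\begin{equation}\label{eq:opt1}
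\alpha_\mathrm{opt}(1)=\max_{x>0}\left[\frac1{D(x)}+\frac{\pi}{2\,(1-e^{-2x^2})}\right]^{-1}\in(0.18,\,0.19).
\end{equation}
\end{theorem}

\emph{Proof.}
The curves $\Gamma_\beta$ fill the open quadrant.
The function $\mathcal A$ is continuous and vanishes at infinity, uniformly in $\rho$.
This gives the first formula and the continuity.

Let $\rho>0$. The maximum of $\mathcal A$ on the diagonal is $\alpha_0/2$.
Move off the diagonal along $\bm x=(x_0+s,x_0-s)$.
At $s=0$ the variations of $E(x_+)$ and $E(x_-)$ cancel in Eq.~(\ref{eq:A}), and
\begin{equation}\label{eq:gain}
\frac{d\mathcal A}{ds}=-\frac12\frac{d\gamma}{ds}=\frac4\pi\,\rho\,x_0e^{-2x_0^2}>0 .
\end{equation}
Hence $\alpha_\mathrm{opt}(\rho)>\alpha_0/2$, and every maximizer has $x_+\ne x_-$.
If $x_+<x_-$, exchanging the two coordinates lowers $\gamma$ and raises $\mathcal A$.
So a maximizer has $x_+>x_-$.
At such a point $\gamma$ decreases strictly with $\rho$, and $\mathcal A$ increases strictly.
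This proves strict monotonicity on $(0,1]$, and by continuity on $[0,1]$.

At $\rho=1$ the function $\gamma$ does not depend on $x_-$, so $x_-=0$ is optimal.
This is the formula in Eq.~(\ref{eq:opt1}).
For the lower bound take $x=1$, where $\erf1=0.84270\ldots$ gives $D(1)>0.2689$, and the sum in brackets is below $3.72+1.82=5.54$.
For the upper bound, the sum is always at least $1/\alpha_0+\pi/2>5.27$. This completes the proof.

At $\rho=1$ the optimal load is approached only as the guaranteed overlap $\erf\hat x_-$ tends to zero.
Theorem~\ref{th:cap}(i) quantifies the compromise.
For any $\hat x_\pm>0$, the rule with $\beta^2=E(\hat x_+)/E(\hat x_-)$ sustains the overlaps $\erf\hat x_\pm$ at all loads below $\mathcal A(\hat{\bm x})$.

\subsection{The smallest resolvable distance}

Since the capacity no longer vanishes as $\rho\to1$, the limit on resolution is set by the depth.

\begin{theorem}\label{th:dist}
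(i) Let $\alpha<\alpha_0/2$ and $\kappa=\rho$. There is $C$, depending only on $\alpha$, such that the following holds for all $N$, $\rho$, and $L\ge2$ with $d\ge C\log L$.
With probability at least $1-1/L$, the input $\xi^0_1$ gives $a^l_\pm\ge\erf x_0$ for all $l\le L$.

(ii) Consider any rule, local or not, in which $W^l$ depends only on the patterns of layers $l$ and $l+1$, and is unchanged when two partners exchange their names in both layers. At any load and for any input,
\begin{equation}\label{eq:conv}
\big|\mathrm{Prob}[a_-^L>0]-\mathrm{Prob}[a_-^L<0]\big|\le\exp\big(-L\,4^{-d}\big).
\end{equation}
\end{theorem}

\emph{Proof.}
For (i), repeat the proof of Theorem~\ref{th:cap}(i) with $\beta=1$, $\hat{\bm x}=(x_0,x_0)$, and $T$ evaluated at the actual $\rho$.
The points $\hat z$ and $T\hat z$ do not depend on $\rho$, and neither do the constants of Theorem~\ref{th:rec}.
By Chernoff's bound, $a^0_\pm\ge\erf x_0$ except with probability exponentially small in $d$.
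The conclusion thus holds up to depth $e^{cd}$ with probability $1-e^{-cd}$, for $d\ge d_0$, where $c$ and $d_0$ depend only on $\alpha$.
Take $C=\max(1/c,\,d_0/\log2)$.

For (ii), let $\tau\ge1$ be the first layer after the input in which the two partners of the first pair coincide.
In each layer they do so with probability $(1-p_-)^N\ge4^{-d}$, since $p_-\le1/2$.
Thus $\mathrm{Prob}[\tau>L]\le\exp(-L4^{-d})$.
On the event $\tau\le L$, exchange the names of these partners in all layers after $\tau$.
This operation preserves the measure of the disorder, all the weights, and hence $S^L$, while it reverses the sign of $a^L_-$.
The event $\tau\le L$ therefore contributes nothing to the left-hand side of Eq.~(\ref{eq:conv}). This completes the proof.

The smallest distance resolvable through $L$ layers is thus of order $\log L$, independently of the width.
Resolution also tolerates noise.
If each bit of $\xi^0_1$ is flipped independently with probability $0.07$, both $a^0_\pm$ concentrate at $0.86>\erf1$.
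Theorem~\ref{th:cap}(i) with $\hat{\bm x}=(1,1)$ then applies to the decorrelating rule at all loads $\alpha\le0.134$.
The network follows the correct partner even when the corrupted bits vastly outnumber those that distinguish the pair.

\section{Discussion}

Under Hebb's rule, the signal that separates two partners is proportional to $1-\rho$, while the crosstalk is of order one. This is the origin of the law (\ref{eq:hebb}).
The decorrelating rule gives the two channels equal strength, and the capacity becomes that of $2P$ independent patterns.
Equation~(\ref{eq:gain}) explains why one can do better still.
Crosstalk passes to the next layer through the units whose field is close to zero, as measured by $\gamma$.
When $\rho>0$, most units belong to the channel in which the partners agree.
Favoring that channel moves most fields away from zero, and this reduces the crosstalk transmitted in both channels.

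The role of data structure changes accordingly.
BRG found that correlations always hinder resolution, and that they help the identification of a pair only for $\rho>0.36$.
Once $\kappa$ is tuned, any increase of the correlation raises the capacity for resolution, which is the harder of the two tasks.
The price is that the rule must know which patterns are paired, and the value of $\rho$.

Some questions remain open.
Our optimal capacity refers to the family (\ref{eq:rule}), with the same $\kappa$ in all layers, and we have not excluded a gain from letting $\kappa$ vary with depth.
We have shown that resolution survives to a depth $e^{\Theta(d)}$, but we have not computed the constant in the exponent.
Finally, the partial order of Sec.~\ref{sec:mono} relies on the two channels occupying disjoint sets of units.
Larger groups of patterns, such as those of Ref.~\cite{CK}, would require a different argument.

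\appendix

\section{Proof of the recurrence equations}\label{app:rec}

Normalize $\max_\sigma w_\sigma=1$.
In this Appendix, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$.
For a vector $u=(u_\mu)_{\mu>1}$ in channel $\sigma$ we write $\|u\|_k^k=p_\sigma\sum_{\mu>1}|u_\mu|^k$, and $\langle\cdot,\cdot\rangle$ is the scalar product associated with $k=2$.
In particular, $U_\sigma=\|v_\sigma\|_2^2$.

We use the Berry--Esseen theorem \cite{Feller}: a sum of independent centered variables $Z_\mu$ with total variance $\Delta$ is within $6\Delta^{-3/2}\sum_\mu\EE|Z_\mu|^3$ of $\mathcal N(0,\Delta)$ in Kolmogorov distance.
Adding the same independent variable to two variables does not increase this distance.
The two expectations of a function differ by at most the distance times the total variation of the function.
We also use the standard inequalities of Hoeffding, Bernstein, and Chernoff \cite{Vershynin}.

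\subsection{Conditional means}

Condition on everything up to layer $l$.
By Eq.~(\ref{eq:field}), the units of layer $l+1$, each taken with its own pattern bits, are independent and identically distributed.
Dropping the index $i$, write
\[
h=\sum_\mu Z_\mu,\qquad Z_\mu=\sum_\sigma w_\sigma v_{\mu\sigma}\zeta'_{\mu\sigma},\qquad h_\mu=h-Z_\mu .
\]
The $Z_\mu$ are independent and symmetric.
Only one channel of a pair is nonzero at a given unit, so for every bounded odd function $\phi$,
\begin{equation}\label{eq:cavity}
p_\sigma^{-1}\,\EE\big[\zeta'_{\mu\sigma}\phi(h)\big]=\EE\,\phi(w_\sigma v_{\mu\sigma}+h_\mu).
\end{equation}
With the convention $\sgn0=0$, which accounts for the coin, we can split the new overlaps as
\begin{equation}\label{eq:split}
v'_{\mu\sigma}=R_{\mu\sigma}+f_{\mu\sigma},\qquad R_{\mu\sigma}=\EE\,\sgn(w_\sigma v_{\mu\sigma}+h_\mu),
\end{equation}
where $f$ has conditional mean zero.
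The variables $\zeta'_{\mu\sigma}/\sqrt{p_\sigma}$ are orthonormal. For any random variable $Y$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\Big\|\big(p_\sigma^{-1}\EE[\zeta'_{\mu\sigma}Y]\big)_{\mu>1}\Big\|_2^2\le\EE Y^2 .
\end{equation}
Thus $\|R_\sigma\|_2\le1$, and clearly $|R_{\mu\sigma}|\le1$.
At layer $0$ we condition on $S^0$ and on the first pair. For $\mu>1$ the same splitting then holds with $R=0$.

\subsection{Fluctuations}

Fix $\delta\in(0,1)$.
Call an index $\mu>1$ \emph{exceptional} in channel $\sigma$ at layer $l$ if $|f_{\mu\sigma}|>\delta$ in at least one of the layers $0,\ldots,l$.
Otherwise call it \emph{regular}.
We claim that there is $c>0$, depending on $\alpha$ and $\delta$, such that for large $d$ the following holds with probability at least $1-e^{-cd}$.
In both channels and in all layers $l\le e^{cd}+1$,
\begin{gather}
|f_{1\sigma}|\le\delta\quad(l\ge1),\qquad |a^0_\sigma|\le2, \label{eq:G1}\\
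p_\sigma\sum_{\mu\ \mathrm{exceptional}}\big(1+|v_{\mu\sigma}|^3\big)\le\delta, \label{eq:G2}\\
\big|\|f_\sigma\|_2^2-\alpha\big|\le\delta,\qquad|\langle f_\sigma,R_\sigma\rangle|\le\delta. \label{eq:G3}
\end{gather}
Fix a layer and a channel, and write $p=p_\sigma$, so that $Np\ge d$.
Below, $c_1>0$ depends only on $\alpha$ and $\delta$, and may decrease from line to line.

The quantity $Np\,f_{\mu\sigma}$ is a sum of $N$ conditionally independent centered terms, each bounded by $2$ and of variance at most $p$.
By Bernstein's inequality,
\[
\mathrm{Prob}\big[|f_{\mu\sigma}|>\delta\big]\le2e^{-\delta^2Np/4}.
\]
Also $|v_{\mu\sigma}|\le n/(Np)$, where $n$ is the binomial number of units with $\zeta_{i\mu\sigma}\ne0$.
These facts and Chernoff's bound show that (\ref{eq:G1}) fails with probability at most $e^{-c_1d}$.

The sixth moment of $n/(Np)$ is bounded for $Np\ge1$.
By the Cauchy--Schwarz inequality, the mean of the left-hand side of (\ref{eq:G2}) is at most
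\[
CNp\,\big[(l+1)e^{-\delta^2Np/4}\big]^{1/2}.
\]
By Markov's inequality, (\ref{eq:G2}) fails with probability at most $\sqrt{l+1}\,e^{-c_1d}$.

For (\ref{eq:G3}), let $X_i=(\zeta_{i\mu\sigma}/\sqrt p)_{\mu>1}$ and $Y_i=S_iX_i-\sqrt p\,R_\sigma$.
Then $\sqrt p\,f_\sigma=N^{-1}\sum_iY_i$.
Let $u$ be a unit vector for the Euclidean norm $|\cdot|$.
Hoeffding's inequality gives $\mathrm{Prob}[|u\cdot X_i|>s]\le2e^{-ps^2/2}$.
Multiplying by $S_i$ does not change this tail, so after centering
\begin{equation}\label{eq:subg}
\EE\,e^{t\,u\cdot Y_i}\le e^{Ct^2/p}\qquad\text{for all real }t .
\end{equation}
Since $|\sqrt p\,R_\sigma|\le1$, the second bound in (\ref{eq:G3}) fails with probability at most $e^{-c_1d}$.

For the first bound, put $V_n=N^{-1}\sum_{i\le n}Y_i$ and expand
\[
|V_n|^2=B_n+2K_n,\qquad B_n=\frac1{N^2}\sum_{i\le n}|Y_i|^2,\qquad K_n=\frac1N\sum_{i\le n}V_{i-1}\cdot Y_i .
\]
By the triangle inequality, $\sqrt{B_N}$ is within $N^{-1/2}$ of $N^{-1}(\sum_i|X_i|^2)^{1/2}$.
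The variable $p\sum_i|X_i|^2$ is binomial with parameters $N(P-1)$ and $p$.
Hence $|B_N-\alpha|\le\delta/2$, except with probability $e^{-c_1d}$.

Let $\nu$ be the first $n$ with $|V_n|^2>\alpha+1$, or $N$ if there is none.
By Eq.~(\ref{eq:subg}), each increment of the martingale $K$ stopped at $\nu$ has conditional moment generating function at most $e^{Ct^2/(N^2p)}$.
So $\EE\,e^{tK_\nu}\le e^{Ct^2/(Np)}$, and $|K_\nu|\le\delta/4$ except with probability $e^{-c_1d}$.
When both bounds hold, $|V_\nu|^2\le B_N+\delta/2<\alpha+1$, which forces $\nu=N$.
Then $\|f_\sigma\|_2^2=|V_N|^2$ is within $\delta$ of $\alpha$.

A union bound over layers and channels, with $c=c_1/4$, proves the claim.
The rest of the proof is deterministic, on the event (\ref{eq:G1})--(\ref{eq:G3}).

\subsection{Linear response}

Let $\eta>0$ be small, and take $\delta=\eta^4$.
Our induction hypothesis at layer $l$ is that, in both channels,
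\begin{equation}\label{eq:H}
\frac\alpha2\le U_\sigma\le\alpha+1,\qquad
\|v_\sigma\|_3\le\eta\sqrt{U_\sigma},\qquad
|v_{\mu\sigma}|\le\eta\sqrt{U_\sigma}\quad\text{for regular }\mu .
\end{equation}
It implies
\[
\sum_{\mu>1}\EE Z_\mu^2=\Delta\in[\alpha/2,\,2\alpha+2],\qquad
\sum_{\mu>1}\EE|Z_\mu|^3\le C\eta^3,\qquad
\EE Z_\mu^2\le C\eta^2\quad(\mu>1).
\]
The Berry--Esseen theorem, applied to $h_1$, gives
\begin{equation}\label{eq:signal}
R_{1\sigma}=\erf x_\sigma+O(\eta^3).
\end{equation}

For $\mu>1$, the same theorem shows that $h_\mu$ is within $C\eta^3$ of $H_\mu=Z_1+\mathcal N(0,\Delta-\EE Z_\mu^2)$, where the two terms are independent.
The density of $H_\mu$ is even. It is bounded by $C$, and so are its first two derivatives.
Its value at the origin is $G/2+O(\eta^2)$, where
\[
G=\frac{2}{\sqrt{2\pi\Delta}}\sum_\sigma p_\sigma e^{-x_\sigma^2}=\sqrt{\gamma/\Delta}.
\]
Define the error of the linear response by $e_{\mu\sigma}=R_{\mu\sigma}-Gw_\sigma v_{\mu\sigma}$.
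For regular $\mu$ the number $t=w_\sigma v_{\mu\sigma}$ is $O(\eta)$, so $\EE\,\sgn(t+H_\mu)=Gt+O(\eta^3)$. Therefore
\begin{equation}\label{eq:einf}
|e_{\mu\sigma}|\le C\eta^3\qquad\text{for regular }\mu .
\end{equation}

This bound cannot be summed over the extensive number of pairs, so we also need an estimate in norm.
(Estimates of this kind for threshold functions of uniform bits appear in Ref.~\cite{MORS}.)
Let $\phi(y)=\erf(y/\eta)$.
The function $(1-|\phi|)^2$ has total variation $2$ and integral $O(\eta)$, and $h$ is within $C\eta^3$ of a variable with bounded density. Hence
\[
\EE\big(S'-\phi(h)\big)^2=\EE\big(1-|\phi(h)|\big)^2\le C\eta .
\]
By Eqs.~(\ref{eq:cavity}) and (\ref{eq:bessel}), replacing each $R_{\mu\sigma}$ by $\EE\,\phi(t+h_\mu)$ changes $R_\sigma$ by at most $C\sqrt\eta$ in the norm $\|\cdot\|_2$.

By symmetry $\EE\,\phi(h_\mu)=0$.
The mean value theorem gives $\EE\,\phi(t+h_\mu)=t\,\EE\,\dot\phi(s+h_\mu)$ for some $|s|\le|t|$, where $\dot\phi$ is the derivative of $\phi$.
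The total variation of $\dot\phi$ is $O(1/\eta)$, so replacing $h_\mu$ by $H_\mu$ changes the last expectation by $O(\eta^2)$.
Moreover, $\dot\phi/2$ is a centered Gaussian density of width $O(\eta)$.
For regular $\mu$ we conclude that $\EE\,\phi(t+h_\mu)=t\,[G+O(\eta)]$.

The regular indices thus contribute at most $C\sqrt\eta+C\eta\|v_\sigma\|_2$ to $\|e_\sigma\|_2$.
For exceptional indices we use $|e_{\mu\sigma}|\le1+C|v_{\mu\sigma}|$.
By (\ref{eq:G2}), they contribute at most $C\delta$ to both $\|e_\sigma\|_2^2$ and $\|e_\sigma\|_3^3$.
Together with Eq.~(\ref{eq:einf}), this gives
\begin{equation}\label{eq:enorms}
\|e_\sigma\|_2\le C\sqrt\eta,\qquad
\|e_\sigma\|_3^3\le C\eta^3\|e_\sigma\|_2^2+C\delta\le C\eta^4 .
\end{equation}
In particular $\|e_\sigma\|_3$ is much smaller than $\eta$, which is what closes the induction.

\subsection{Induction over the layers}

We have $v'_\sigma=Gw_\sigma v_\sigma+e_\sigma+f_\sigma$ and $G^2w_\sigma^2U_\sigma=\gamma\lambda_\sigma\le2/\pi$.
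Equations (\ref{eq:G1}), (\ref{eq:G3}), (\ref{eq:signal}), and (\ref{eq:enorms}) give
\begin{equation}\label{eq:step}
a'_\sigma=\erf x_\sigma+O(\eta^3),\qquad
U'_\sigma=\|R_\sigma+f_\sigma\|_2^2=\alpha+\gamma\lambda_\sigma+O(\sqrt\eta).
\end{equation}
For small $\eta$, the first condition in (\ref{eq:H}) therefore holds at layer $l+1$.

An index that is regular at layer $l+1$ has $|f_{\mu\sigma}|\le\delta$, and any index has $|f_{\mu\sigma}|\le1+|v'_{\mu\sigma}|$.
By (\ref{eq:G2}) and (\ref{eq:G3}) at layer $l+1$,
\[
\|f_\sigma\|_3^3\le\delta\|f_\sigma\|_2^2+C\delta\le C\eta^4 .
\]
The triangle inequality now yields
\begin{equation}\label{eq:close}
\|v'_\sigma\|_3\le\eta\big(\sqrt{\gamma\lambda_\sigma}+C\eta^{1/3}\big).
\end{equation}
An index that is regular at layer $l+1$ is also regular at layer $l$.
By Eq.~(\ref{eq:einf}), its $|v'_{\mu\sigma}|$ obeys the same bound (\ref{eq:close}).
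On the other hand, since $\gamma\lambda_\sigma\le1$, Eq.~(\ref{eq:step}) gives
\[
\sqrt{U'_\sigma}-\sqrt{\gamma\lambda_\sigma}\ge\sqrt{\alpha+1}-1-C\sqrt\eta .
\]
The right-hand side exceeds $C\eta^{1/3}$ once $\eta$ is small in terms of $\alpha$.
So all of (\ref{eq:H}) holds at layer $l+1$.

At layer $0$ we have $v_\sigma=f_\sigma$.
Then $|U^0_\sigma-\alpha|\le\eta^4$, $\|v_\sigma\|_3\le C\eta^{4/3}$, and the regular entries are at most $\eta^4$, so (\ref{eq:H}) holds there too.
Equation~(\ref{eq:step}) is thus valid for all $l\le e^{cd}$.
Choosing $\eta$ small in terms of $\alpha$ and $\epsilon$ proves Theorem~\ref{th:rec}.

\section{Discontinuity of the transition for Hebb's rule}\label{app:jump}

Let $\beta=p_-/p_+\le1$, and parameterize the closure of $\Gamma_\beta$ by $s=x_-^2\ge0$. On this curve $x_+\ge x_-$.
The function $\mathcal A$ is continuous along the curve and tends to zero as $s\to\infty$.
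It is positive for large $s$, because $\gamma\le(2/\pi)e^{-2s}$ while both $E(x_\pm)$ decay as $1/s$.
It therefore suffices to show that $s=0$ is not a maximum.

At $s=0$ we have $E(x_-)=2/\pi$, $E(x_+)=2\beta^2/\pi$, and $\gamma=2g^2/\pi$, where $g=p_-+p_+e^{-x_+^2}$.
If $g\ge\beta$, then $\mathcal A=0$ at $s=0$ and we are done. This covers $\beta=1$.
Assume then that $g<\beta<1$.

By Eq.~(\ref{eq:E}), $\log E$ is a convex decreasing function of $x^2$, with slope $-2/3$ at the origin.
Along the curve, $\log E(x_+)-\log E(x_-)$ is constant, so $d(x_+^2)/ds\ge1$. At $s=0$ it follows that
\[
\frac{dE(x_-)}{ds}=-\frac4{3\pi},\qquad
\frac{dE(x_+)}{ds}=-\frac{4\beta^2}{3\pi},\qquad
\frac{d\gamma}{ds}\le-\frac{4g^2}{\pi}.
\]
Differentiating Eq.~(\ref{eq:A}), we obtain
\[
-\frac{d}{ds}\frac1{\mathcal A}\ge\frac4{3\pi}\,
\frac{3g^2-\beta^2+\omega^2(3g^2-1)}{[E(x_+)-\gamma]^2},\qquad
\omega=\frac{\beta^2-g^2}{1-g^2}\in(0,\beta^2].
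\]
The numerator is positive if $3g^2>(\beta^2+\omega^2)/(1+\omega^2)$.
The right-hand side of this condition increases with $\omega$, so it is at most
\[
\beta^2\,\frac{1+\beta^2}{1+\beta^4}\le\frac{1+\sqrt2}2\,\beta^2 .
\]
Hence it is enough to check that $g/\beta>0.635$.

From $E(x_+)\le1/(2x_+^2)$ we get $x_+^2\le\pi/(4\beta^2)$. Since $p_+=1/(1+\beta)$,
\[
\frac g\beta\ge\frac{1+\psi(\beta)}{1+\beta},\qquad \psi(\beta)=\frac1\beta\,e^{-\pi/(4\beta^2)} .
\]
The function $\psi$ increases on $(0,1]$, with $\psi(0.57)>0.15$ and $\psi(0.8)>0.3$.
On the intervals $(0,0.57]$, $[0.57,0.8]$, and $[0.8,1]$, the lower bound is thus at least $1/1.57$, $1.15/1.8$, and $1.3/2$, respectively.
All three numbers exceed $0.635$.
So $\mathcal A$ increases at $s=0$, and its maximum lies at $x_->0$.

\begin{thebibliography}{99}

\bibitem{Lopez} B. L\'opez, M. Schr\"oder, and M. Opper, Storage of correlated patterns in a perceptron, arXiv:cond-mat/9505093 (1995).

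\bibitem{Chung} S. Chung, D. D. Lee, and H. Sompolinsky, Classification and geometry of general perceptual manifolds, Phys. Rev. X \textbf{8}, 031003 (2018).

\bibitem{Borra} F. Borra, M. Cosentino Lagomarsino, P. Rotondo, and M. Gherardi, Generalization from correlated sets of patterns in the perceptron, arXiv:1903.06818 (2019).

\bibitem{DMK} E. Domany, R. Meir, and W. Kinzel, Storing and retrieving information in a layered spin system, Europhys. Lett. \textbf{2}, 175 (1986).

\bibitem{MD} R. Meir and E. Domany, Exact solution of a layered neural network model, Phys. Rev. Lett. \textbf{59}, 359 (1987); see also Phys. Rev. A \textbf{37}, 608 (1988).

\bibitem{DKM} E. Domany, W. Kinzel, and R. Meir, Layered neural networks, J. Phys. A \textbf{22}, 2081 (1989).

\bibitem{Kadmon} J. Kadmon and H. Sompolinsky, Optimal architectures in a solvable model of deep networks, Advances in Neural Information Processing Systems \textbf{29} (2016).

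\bibitem{PZ} A. E. Patrick and V. A. Zagrebnov, On the parallel dynamics for the Little--Hopfield model, J. Stat. Phys. \textbf{63}, 59 (1991).

\bibitem{Bolle} D. Boll\'e, G. M. Shim, and B. Vinck, Retrieval and chaos in layered $Q$-Ising neural networks, J. Stat. Phys. \textbf{74}, 583 (1994).

\bibitem{BRG} A. Baroffio, P. Rotondo, and M. Gherardi, Resolution of similar patterns in a solvable model of unsupervised deep learning with structured data, arXiv:2311.06105 (2023).

\bibitem{Toya} K. Toya, K. Fukushima, Y. Kabashima, and M. Okada, Bi-stability of mixed states in neural network storing hierarchical patterns, arXiv:cond-mat/9909276 (1999).

\bibitem{Stojnic} M. Stojnic, Capacity of the Hopfield-Hebbian dynamics with correlated patterns, arXiv:2610.38437 (2026).

\bibitem{CK} A. Callegaris and Y. Kabashima, Dynamical mean-field theory for associative memory with block-correlated patterns, arXiv:2610.40060 (2026).

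\bibitem{PV} N. Parga and M. A. Virasoro, The ultrametric organization of memories in a neural network, J. Physique \textbf{47}, 1857 (1986).

\bibitem{CKH} C. Cortes, A. Krogh, and J. A. Hertz, Hierarchical associative networks, J. Phys. A \textbf{20}, 4449 (1987).

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Sec. XVI.5.

\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Chap. 2.

\bibitem{MORS} K. Matulef, R. O'Donnell, R. Rubinfeld, and R. A. Servedio, Testing halfspaces, SIAM J. Comput. \textbf{39}, 2004 (2010).

\end{thebibliography}

\end{document}
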